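\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[margin=32mm]{geometry}

\newcommand\ten{\otimes}
\newcommand\hten{\mathbin{\hat{\otimes}}}
\newcommand\pd{\partial}
\newcommand\co{\colon\thinspace}
\newcommand\bt{\bullet}
\newcommand\half{\tfrac{1}{2}}
\newcommand\g{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fu{\mathfrak{u}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\bO{\mathbb{O}}
\newcommand\CC{\mathrm{C}}
\renewcommand\H{\mathrm{H}}
\newcommand\z{\mathrm{Z}}
\newcommand\Ho{\mathrm{Ho}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\Lie{\mathrm{Lie}}
\newcommand\Symm{\mathrm{Symm}}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\Ob{\mathrm{Ob}\,}
\newcommand\mc{\mathrm{MC}}
\newcommand\Gg{\mathrm{Gg}}
\newcommand\Orb{\mathrm{Orb}}
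\newcommand\out{\mathrm{out}}
\newcommand\gr{\mathrm{gr}\,}
\newcommand\ab{\mathrm{ab}}
\newcommand\mal{\mathrm{Mal}}
\newcommand\opp{\mathrm{opp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Pro-algebraic homotopy types by gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pridham's comparison theorem for pro-algebraic homotopy types. Relative to any reductive pro-algebraic groupoid in characteristic zero, simplicial Lie algebras, chain Lie algebras, cosimplicial algebras and cochain algebras describe the same unpointed homotopy types, and the relative Malcev completion of a space corresponds to its equivariant cochains. Model structures and representability theorems are replaced by a gauge-fixing lemma, and shuffle calculations by an identity in two odd variables. The Malcev completion of the loop groupoid is recovered from the cochains up to isomorphism.
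\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

On a connected graph, any torsor can be trivialised along a spanning tree, and the trivialisation is unique up to a constant. Torsors are therefore classified by homomorphisms from a free group, taken up to conjugation. This paper uses the same observation, with an algebra in place of the graph, to prove the main comparison theorem of \cite{Pri}.

Let $k$ be a field of characteristic $0$ and $R$ a reductive pro-algebraic groupoid over $k$. To a simplicial set $X$ with a Zariski-dense representation $\rho\co\pi_fX\to R(k)$ of its fundamental groupoid, Pridham associates a simplicial pro-unipotent extension $G(X,\rho)^{\mal}$ of $R$. When $R$ is the reductive completion of $\pi_fX$, this is the pro-algebraic homotopy type of $X$, a model for To\"en's schematic homotopy type (\cite{Toen}). The comparison theorem has two halves. The first (\cite{Pri} Proposition 3.48 and Corollary 4.41) is a commutative square of equivalences
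$$
\xymatrix@C=10ex{
s\cM(R)^{\opp}\ar[r]^-{O(\bar W-)}\ar[d]_N & \Ho(c\Alg(R)_0)\\
dg\cM(R)^{\opp}\ar[r]^-{O(\bar W-)} & \Ho(DG\Alg(R)_0).\ar[u]_D
}
$$
On the left are simplicial and chain pro-nilpotent Lie algebras with an action of $R$, taken up to weak equivalence and inner automorphism. On the right are connected cosimplicial and cochain algebras with an action of $R$. The second half (\cite{Pri} Theorem 3.55) says that $G(X,\rho)^{\mal}$ corresponds to the algebra $\CC^{\bt}(X,\bO(R))$ of equivariant cochains. We prove both halves, with no finiteness or nilpotence hypotheses, as Theorems \ref{equiv} and \ref{malcev}. The results of \cite{Pri} on good groups and on automorphism groups are not revisited.

The original proof constructs model structures on Lie algebras and on pro-algebraic groupoids. It obtains the inverse $\bar G$ of $\bar W$ as a hull, by combining theorems of Schlessinger and Brown type, and it identifies homotopy with gauge equivalence by means of a smoothness criterion. It then compares the two rows by calculations with shuffles, taking as input that $N$ and $D$ are Quillen equivalences. None of these steps is needed here, and no result of \cite{Pri} is used in our proofs. Apart from standard homological and simplicial algebra, we rely only on the semisimplicity of representations of $R$ and on the Levi decomposition.

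In Section \ref{mc}, we describe $N$ and $D$ by adjoining odd variables $\theta_i$ with $d\theta_i=1$. The correspondence between dg and simplicial Maurer-Cartan elements then becomes the formula
$$
\omega\mapsto(1+\theta\omega)(1+\theta_0\omega)^{-1}.
$$

In Section \ref{coho}, we compute the cohomology of $\bar W\g$ for free $\g$, and deduce that $\bar W$ detects weak equivalences.

In Section \ref{fixing}, we fix the gauge. Only gauge transformations of degree $0$ are used. The set of their orbits is exactly the set of conjugacy classes of maps from an explicit free Lie algebra $\bar G(A)$, with no passage to homotopy classes. This makes $\bar G$ a functor, and all four equivalences follow formally.

In Section \ref{spaces}, we observe that the Malcev completion represents the same functor. Yoneda's lemma then gives
$$
G(X,\rho)^{\mal}\cong R\ltimes\exp\bar G(\CC^{\bt}(X,\bO(R))),
$$
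an isomorphism of simplicial pro-algebraic groupoids rather than just a weak equivalence.

Most of the ingredients have precedents. The Maurer-Cartan functors are those of \cite{Pri}, whose Remark 4.35 also records our formula for $\bar G$ in the dg case. Our gauge condition is the Kuranishi slice of \cite{GM}, and an analogue of Kan's maximal tree (\cite{Kan}). The arguments with the lower central series follow Quillen (\cite{Qui}). Viewing Maurer-Cartan elements as descent data along an odd line is \v Severa's idea (\cite{Sev}). Jur\v co (\cite{Jur}) applied it to the classifying space of a simplicial Lie group, and Rogers (\cite{Rog}) has recovered the normalised Lie algebra from that space using formal groupoids; see also \cite{CH} for the relation with $D$, and \cite{CC} for a description of $D$ by exterior algebras. Equivariant cochains were related to schematic homotopy types in \cite{KPT}. The closest earlier simplification seems to be Berglund's short comparison of Quillen's and Sullivan's theories (\cite{Ber}), which concerns simply connected spaces and $R=1$, and builds on Quillen's equivalences. Other Lie models for $R=1$ are developed in \cite{BFMT} and \cite{CF}.

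\section{Maurer-Cartan elements}\label{mc}

\subsection{Algebras and Lie algebras}

Fix $k$ and $R$ as above. A representation $V$ of $R$ consists of vector spaces $V(x)$, for $x\in\Ob R$, with an algebraic action $R(x,y)\times V(y)\to V(x)$. Representations form a semisimple tensor category. For groups this is \cite{DM} Proposition 2.23, and by faithfully flat descent a representation of a groupoid amounts to a representation of one vertex group in each component.

Duals of representations are called pro-finite-dimensional, and $(-)^{\vee}$ denotes the exact duality between the two classes. On the pro-finite-dimensional side, subspaces are closed and tensor products are completed. All maps are $R$-equivariant.

\begin{definition}
A \emph{Lie algebra} will mean a Lie algebra $\g$ in pro-finite-dimensional representations whose lower central series $\Gamma_1\g=\g$, $\Gamma_{r+1}\g=[\g,\Gamma_r\g]$ has zero intersection. Equivalently, each $\g(x)$ is an inverse limit of finite-dimensional nilpotent Lie algebras. Let $s\hat\cN(R)$ and $dg\hat\cN(R)$ be the categories of simplicial and of non-negatively graded chain Lie algebras of this kind.

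An object $\g$ is \emph{free} if each level (resp.\ the underlying graded Lie algebra) is a completed free Lie algebra $\Lie(V)=\prod_{r\ge1}\Lie_r(V)$. In that case $\gr\g:=\prod_r\Gamma_r\g/\Gamma_{r+1}\g$ is isomorphic to $\Lie(\g^{\ab})$, compatibly with the simplicial structure or differential.
\end{definition}

\begin{definition}
Let $c\Alg(R)_0$ and $DG\Alg(R)_0$ be the categories of commutative cosimplicial algebras, and of non-negatively graded commutative cochain algebras, in representations of $R$, satisfying $\H^0(A)=k$.
\end{definition}

In the \emph{simplicial setting} we pair $c\Alg(R)_0$ with $s\hat\cN(R)$, and in the \emph{dg setting} we pair $DG\Alg(R)_0$ with $dg\hat\cN(R)$. A statement about $A$ and $\g$ which names neither setting is asserted for both. We write $N$ for normalisation, so $N_n\g=\bigcap_{i>0}\ker\pd_i$ with differential $\pd_0$, and $N^nA=\bigcap_i\ker\sigma^i$ with differential $\sum(-1)^i\pd^i$. In the dg setting, $N$ is to be read as the identity. Weak equivalences are the maps which become quasi-isomorphisms on applying $N$, and $\Ho$ denotes localisation at them.

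\begin{definition}
For a representation $A$ and a pro-finite-dimensional representation $V$, set $A\hten V:=\Hom_R(V^{\vee},A)$ and $V^R:=k\hten V$. In the graded case, set $(A\hten V)^j:=\prod_mA^{m+j}\hten V_m$.
\end{definition}

This construction is exact in both variables and preserves limits in $V$. For an algebra $A$ and a Lie algebra $\g$, it gives a Lie algebra $A\hten\g$, complete for the filtration $A\hten\Gamma_r\g$. Products and exponentials of its elements are computed in $A\hten\hat{\mathcal U}(\g)$, for $\hat{\mathcal U}$ the completed enveloping algebra.

\begin{definition}
The group $\exp(\g_0^R)$ acts on $\g$ by conjugation (through the degeneracies, in the simplicial setting), and we call the resulting automorphisms \emph{inner}. An \emph{outer morphism} is an element of
$$
\Hom^{\out}(\g,\fh):=\Hom(\g,\fh)/\exp(\fh_0^R).
$$
These compose, and so form a category. Let $s\cM(R)$ and $dg\cM(R)$ be the quotients of $\Ho(s\hat\cN(R))$ and $\Ho(dg\hat\cN(R))$ in which inner automorphisms are identified with identity maps.
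\end{definition}

\begin{remark}
These are the categories of \cite{Pri} Definitions 3.14 and 4.10. On the other side, \cite{Pri} uses full subcategories of the homotopy categories of all algebras, and writes their opposites as $\Ho(s\mathrm{Aff}(R))_0$ and $\Ho(dg\mathrm{Aff}(R))_0$. This makes no difference. In the standard model structures on algebras, morphisms from $A$ to $B$ and homotopies between them are represented using only objects weakly equivalent to $A$ or $B$.
\end{remark}

\subsection{The gauge action}

\begin{definition}
In the simplicial setting, $\mc(A,\g)$ is the set of sequences $\tau_n\in\exp(A^{n+1}\hten\g_n)$, for $n\ge0$, such that
\begin{gather}
\sigma^0\tau_n=1,\label{e1}\\
\sigma_i\tau_n=\sigma^{i+1}\tau_{n+1}\quad(i\ge0),\qquad \pd_i\tau_n=\pd^{i+1}\tau_{n-1}\quad(i>0),\label{e2}\\
\pd_0\tau_n=(\pd^1\tau_{n-1})(\pd^0\tau_{n-1})^{-1}.\label{e3}
\end{gather}
In the dg setting, $\mc(A,\g)$ is the set of $\omega\in(A\hten\g)^1$ with $d\omega+\half[\omega,\omega]=0$.
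\end{definition}

In both settings $\mc(A,\g)=\Hom(\CC(\g),A)$ for an algebra $\CC(\g):=O(\bar W\g)$, and we write $f_{\omega}\co\CC(\g)\to A$ for the map corresponding to $\omega$. In the dg setting, $\CC(\g)$ is the Chevalley-Eilenberg algebra $\Symm(\g^{\vee}[-1])$. In the simplicial setting, (\ref{e1})--(\ref{e3}) are the equations of a twisting function (\cite{GJ} \S V.5), so $\CC(\g)$ is the ring of functions on the classifying space $\bar W\exp\g$. Explicitly,
$$
\CC(\g)^n=\Symm(\g_{n-1}^{\vee}\oplus\dots\oplus\g_0^{\vee}),
$$
and $f_{\tau}$ is given on generators by the logarithms of $\tau_{n-1},\pd^0\tau_{n-2},\dots,(\pd^0)^{n-1}\tau_0$.

\begin{definition}
The group $\Gg_0(A,\g):=\exp(A^0\hten\g_0)$ acts on $\mc(A,\g)$ by
$$
(\gamma*\tau)_n=\gamma(0)\,\tau_n\,\gamma(1)^{-1},\qquad\text{resp.}\qquad\gamma*\omega=\gamma\omega\gamma^{-1}-(d\gamma)\gamma^{-1}.
$$
Here $\gamma(i)$ is the image of $\gamma$ under the $i$th vertex map $A^0\to A^{n+1}$ and the degeneracy $\g_0\to\g_n$. Write $\Orb(A,\g)$ for the set of orbits.
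\end{definition}

The subgroup $\exp(\g_0^R)$ of constants acts through inner automorphisms of $\g$. Hence $\Orb(A,\g)$ is functorial for morphisms of $A$ and for outer morphisms of $\g$.

\begin{lemma}\label{homotopic}
The maps $f_{\omega}$ and $f_{\gamma*\omega}$ are equal in the homotopy category.
\end{lemma}
\begin{proof}
Let $A^I$ be $A\ten k[t,dt]$ in the dg setting, and the levelwise tensor product $A\ten\CC^{\bt}(\Delta^1,k)$ in the simplicial setting. The two evaluations $e_0,e_1\co A^I\to A$ are left inverse to the weak equivalence $A\to A^I$, so they agree in the homotopy category. They are jointly surjective in degree $0$, so there is $\tilde\gamma\in\Gg_0(A^I,\g)$ with $e_0\tilde\gamma=1$ and $e_1\tilde\gamma=\gamma$. Now compose $f_{\tilde\gamma*\omega}$ with $e_0$ and with $e_1$.
\end{proof}

\subsection{Odd variables}

Recall that the shuffle map makes $N\g$ a chain Lie algebra, for $\g\in s\hat\cN(R)$. Dually, let $D$ be the Dold-Kan inverse of $N$ on cosimplicial objects. For a cochain algebra $A$, the product on $DA$ is the map whose normalisation is the shuffle map $N(DA\ten DA)\to A\ten A$ followed by multiplication.

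\begin{definition}
Let $T_n:=k[\theta_0,\dots,\theta_n]$ be the free graded-commutative algebra on variables of cochain degree $-1$, with $d\theta_i=1$. These form a cosimplicial dg algebra, a map $\alpha$ of ordinals acting by $\theta_i\mapsto\theta_{\alpha(i)}$.
\end{definition}

\begin{lemma}\label{odd}
\begin{enumerate}
\item The cosimplicial algebra $DA$ is naturally isomorphic to $\z^0(A\ten T_{\bt})$.
\item The chain Lie algebra $N\g$ is naturally isomorphic to that of families $x_n\in T_n\ten\g_n$ satisfying
\begin{equation}\label{family}
\sigma_ix_n=\sigma^ix_{n+1},\qquad\pd_ix_n=\pd^ix_{n-1}\qquad(i\ge0),
\end{equation}
where lower operators act on $\g$ and upper operators on $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements $\eta_i:=\theta_i-\theta_{i-1}$ are cycles, and $T_n=k[\theta_0,\eta_1,\dots,\eta_n]$. The codegeneracy $\sigma^{i-1}$ fixes $\theta_0$, kills $\eta_i$ and renumbers the other $\eta_j$. Thus $N^nT=k[\theta_0]\,\eta_1\cdots\eta_n$. Modulo $\theta_0$, we have $\pd^0\theta_0\equiv\eta_1$ and $\pd^i\theta_0\equiv0$ for $i>0$.
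\begin{enumerate}
\item Setting $\theta_0=0$ identifies the algebra $\z^0(A\ten T_n)$ with $A[\eta_1,\dots,\eta_n]^0$, the inverse being $e\mapsto e-\theta_0\,de$. The normalised elements are those with $e=a\,\eta_n\cdots\eta_1$, for $a\in A^n$. On applying $\sum(-1)^i\pd^i$ to $e-\theta_0\,de$ and setting $\theta_0=0$, the only term involving all the $\eta_j$ comes from $\pd^0\theta_0$, and equals $(da)\,\eta_{n+1}\cdots\eta_1$. So the normalisation is the complex $A$.

The coefficient of $\eta_n\cdots\eta_1$ in a product is the signed sum, over decompositions $\{1,\dots,n\}=S\sqcup S'$, of the products of the coefficients of the monomials $\eta_S$ and $\eta_{S'}$. The coefficient of $\eta_S$ is read off by applying the codegeneracy which kills the $\eta_j$ for $j\in S'$, so this is the shuffle formula.

\item A family of chain degree $m$ is, at each object of $R$, a cosimplicial linear map $\g^{\vee}\to T_{\bt}^{-m}$. The normalisation of the target is $k\xrightarrow{\sim}k$ in degrees $m-1,m$ (or just $k$, if $m=0$). By the Dold-Kan correspondence, families therefore correspond bijectively to elements of $\g_m$ modulo degeneracies, by taking the coefficient $\bar x$ of $\eta_1\cdots\eta_m$ in $x_m$.

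For $m>0$ we have $x_{m-1}=\theta_0\eta_1\cdots\eta_{m-1}\,y$ for some $y\in\g_{m-1}$, and $\overline{dx}=y$. Reducing $\pd_ix_m=\pd^ix_{m-1}$ modulo $\theta_0$ gives $\pd_0\bar x=y$, and $\pd_i\bar x=0$ for $i>0$. Since $N_m\g$ is a complement to the degenerate elements, $x\mapsto\bar x$ is an isomorphism of complexes onto $N\g$. By (\ref{family}), the coefficient of $\eta_S$ in $x_n$ is the corresponding degeneracy of $\bar x$, so the bracket is given by the shuffle formula, as in the first part.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{bijection}
For a cochain algebra $A$ and $\g\in s\hat\cN(R)$, there is a natural bijection
$$
\mc(A,N\g)\cong\mc(DA,\g),
$$
equivariant for $\Gg_0(A,N\g)\cong\Gg_0(DA,\g)$.
\end{proposition}
\begin{proof}
By Lemma \ref{odd}, an element of $(A\hten N\g)^1$ is a sequence of degree $1$ elements $\omega_n\in(A\ten T_n)\hten\g_n$ satisfying (\ref{family}). Rename the variables of $T_{n+1}$ as $\theta,\theta_0,\dots,\theta_n$. For any two of them $a,b$, any Lie algebra $\fh$, and any $\omega\in(A\ten T_n)\hten\fh$ of degree $1$, put
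$$
t_{a,b}(\omega):=\exp(a\omega)\exp(-b\omega)=(1+a\omega)(1-b\omega).
$$
Then $t_{a,b}(\omega)t_{b,c}(\omega)=t_{a,c}(\omega)$, and multiplying out gives
\begin{equation}\label{log}
\log t_{\theta,\theta_0}(\omega)=(\theta-\theta_0)(\omega+\half\theta_0[\omega,\omega]).
\end{equation}
The maps $\omega\mapsto\omega\pm\half\theta_0[\omega,\omega]$ are mutually inverse. Hence $t_{\theta,\theta_0}$ is a bijection onto the elements of $\exp(((A\ten T_{n+1})\hten\fh)^0)$ which become $1$ on setting $\theta=\theta_0$. Thus
$$
\tau_n:=t_{\theta,\theta_0}(\omega_n)
$$
matches arbitrary sequences $(\omega_n)$ with sequences $(\tau_n)$, not necessarily closed, satisfying (\ref{e1}).

The operators $\sigma^{i+1}$ for $i\ge0$, and $\pd^{i+1}$ for $i>0$, fix $\theta$ and $\theta_0$, and act on the variables $\theta_j$ as $\sigma^i$ and $\pd^i$. So (\ref{e2}) is equivalent to the equations (\ref{family}) other than the one for $\pd_0$. Both $\pd^1$ and $\pd^0$ send $\theta_j$ to $\theta_{j+1}$, and they send $\theta$ to $\theta$ and $\theta_0$ respectively. With $\omega':=\pd^0\omega_{n-1}$, the right-hand side of (\ref{e3}) is therefore
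$$
t_{\theta,\theta_1}(\omega')\,t_{\theta_0,\theta_1}(\omega')^{-1}=t_{\theta,\theta_0}(\omega'),
$$
so (\ref{e3}) is equivalent to $\pd_0\omega_n=\pd^0\omega_{n-1}$.

Next, let $F:=d\omega_n+\half[\omega_n,\omega_n]$. From $d(1+a\omega_n)=(1+a\omega_n)(\omega_n-aF)$ we get
$$
d\tau_n=(1+\theta\omega_n)\,(\theta_0-\theta)F\,(1-\theta_0\omega_n).
$$
Since $F$ does not involve $\theta$, it vanishes if and only if $\tau_n$ is closed, that is, lies in $\exp(D^{n+1}A\hten\g_n)$. This gives the bijection.

Finally, $\gamma\in\Gg_0(A,N\g)$ corresponds to $\gamma-\theta_0\,d\gamma\in\Gg_0(DA,\g)$, and
$$
1+a(\gamma*\omega_n)=(\gamma-a\,d\gamma)(1+a\omega_n)\gamma^{-1}.
$$
Hence $\gamma$ changes $\tau_n$ to $(\gamma-\theta\,d\gamma)\tau_n(\gamma-\theta_0\,d\gamma)^{-1}$, as required.
\end{proof}

\section{Cohomology of classifying spaces}\label{coho}

Weak equivalences are tested on underlying vector spaces, so the action of $R$ plays no part in this section. We will use two standard facts.

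First, the shuffle maps are associative and symmetric, and are quasi-isomorphisms by the Eilenberg-Zilber theorem. In characteristic $0$, $\Symm^r$ and $\Lie_r$ are direct summands of the $r$th tensor power. They therefore preserve quasi-isomorphisms, and the shuffle maps
\begin{equation}\label{EZ}
\Symm^r(DV)\to D\,\Symm^r(V),\qquad\Lie_r(NV)\to N\,\Lie_r(V)
\end{equation}
are weak equivalences (cf.\ \cite{Qui} \S I.4). Secondly, a map of complexes with exhaustive increasing filtrations, indexed by non-negative integers, is a quasi-isomorphism if the associated graded map is. The dual statement holds for complete decreasing filtrations on pro-finite-dimensional complexes.

\subsection{Comparison of the two settings}

If $\fa$ is abelian, then $\CC(\fa)=\Symm\,\ell(\fa)$, where $\ell(\fa)$ is $\fa^{\vee}[-1]$ in the dg setting and $(\bar W\fa)^{\vee}$ in the simplicial setting. For general $\g$, write $\ell(\g):=\ell(\g^{\ab})\subset\CC(\g)$.

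For abelian simplicial $\fa$, the bijection of Proposition \ref{bijection} is $\log\tau_n=(\theta-\theta_0)\omega_n$, which uses only the complex underlying $A$. It thus gives $\Hom(\ell(N\fa),E)\cong\Hom(\ell(\fa),DE)$, naturally in the complex $E$, and hence
\begin{equation}\label{linear}
\ell(\fa)\cong D\,\ell(N\fa).
\end{equation}

\begin{definition}
For $\g\in s\hat\cN(R)$, let $\phi\co\CC(\g)\to D\CC(N\g)$ be the map corresponding under Proposition \ref{bijection} to the universal element of $\mc(\CC(N\g),N\g)$.
\end{definition}

\begin{proposition}\label{vanest}
The map $\phi$ is a weak equivalence.
\end{proposition}
\begin{proof}
If $\g$ is abelian, then $\phi$ is the algebra map $\Symm(DV)\to D\,\Symm(V)$ extending (\ref{linear}), for $V=\ell(N\g)$. This is a weak equivalence by (\ref{EZ}).

In general, filter $\g^{\vee}$ by giving $(\g/\Gamma_{r+1}\g)^{\vee}$ weight at most $2r-1$. Filter $(N\g)^{\vee}$ correspondingly, and extend multiplicatively to exhaustive filtrations on $\CC(\g)$ and $\CC(N\g)$. The dual of a bracket of $m$ elements maps $(\g/\Gamma_{r+1}\g)^{\vee}$ into the sum of the products $\bigotimes_{j=1}^m(\g/\Gamma_{r_j+1}\g)^{\vee}$ with $\sum r_j\le r$. These have weight at most $2r-m$, so the weight drops strictly when $m\ge2$.

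Now the cosimplicial operators of $\CC(\g)$, the differential of $\CC(N\g)$ and the map $\phi$ are given on generators by the duals of Lie series (for $\phi$, see (\ref{log})). They therefore respect the filtrations, and only their linear terms survive in the associated graded objects. Thus $\gr\phi$ is the map $\phi$ for $\gr\g$ equipped with the zero bracket, and the abelian case applies.
\end{proof}

\begin{lemma}\label{preserves}
The functor $\CC$ preserves weak equivalences.
\end{lemma}
\begin{proof}
By Proposition \ref{vanest}, we may work in the dg setting. The decreasing filtration of $\CC(\g)$ by word length is finite in each degree, as the generators have positive degree. Its graded pieces are the complexes $\Symm^r(\g^{\vee}[-1])$.
\end{proof}

\subsection{Free Lie algebras}

\begin{proposition}\label{free}
If $\g$ is free, then $k\oplus\ell(\g)\to\CC(\g)$ is a weak equivalence.
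\end{proposition}
\begin{proof}
Put $L:=N\g$ and $V:=N\g^{\ab}$. By Proposition \ref{vanest} and (\ref{linear}), it suffices to show that $k\oplus V^{\vee}[-1]\to\CC(L)$ is a quasi-isomorphism. Filter $L$ by the ideals $F^r:=N\Gamma_r\g$. Then $\gr L=N\,\Lie(\g^{\ab})$, so $\Lie(V)\to\gr L$ is an isomorphism in the dg setting, and a weak equivalence by (\ref{EZ}) in the simplicial setting.

Give $(L/F^{r+1})^{\vee}$ weight at most $r$. The resulting filtration on $\CC(L)$ has associated graded $\CC(\gr L)$, and its part of weight at most $1$ is $k\oplus V^{\vee}[-1]$. By Lemma \ref{preserves}, it remains to see that $\CC(\Lie(V))$ is acyclic in each weight $r\ge2$.

Taking a filtered colimit, we may assume that $V$ is finite-dimensional. We are then considering the dual of the weight $r$ part of the Chevalley-Eilenberg chain complex of a free dg Lie algebra. This complex computes $\mathrm{Tor}^{U}(k,k)$, where the enveloping algebra $U$ is the tensor algebra on $V$. The resolution $0\to U\ten V\to U\to k\to0$ shows that these groups lie in weights $0$ and $1$.
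\end{proof}

\begin{proposition}\label{reflects}
A morphism $u\co\g\to\fh$ is a weak equivalence if and only if $\CC(u)$ is.
\end{proposition}
\begin{proof}
One direction is Lemma \ref{preserves}. For the other, we may again work in the dg setting.

Construct a free chain Lie algebra $Q=Q\g$ with a map $p\co Q\to\g$, functorially in $\g$, by induction on the degree of the generators. In degree $n\ge0$, adjoin the space of generators
$$
\{(z,y)\in\z_{n-1}Q\times\g_n\,:\,pz=dy\},\qquad d(z,y):=z,\quad p(z,y):=y.
$$
This does not alter $Q$ in lower degrees. Every cycle $y$ is the image of the cycle $(0,y)$, and a cycle $z$ with $pz=dy$ is the boundary of $(z,y)$. So $p$ is a weak equivalence.

If $\CC(u)$ is a weak equivalence, then so is $\CC(Qu)$, by Lemma \ref{preserves}. Proposition \ref{free} shows that $(Qu)^{\ab}$ is one as well. The same then holds for $\gr Qu=\Lie((Qu)^{\ab})$, hence for $Qu$, and hence for $u$.
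\end{proof}

\section{Gauge fixing}\label{fixing}

\subsection{The Lie algebra $\bar G(A)$}

For each algebra $A$, use semisimplicity to choose decompositions
$$
A^0=k\oplus P,\qquad N^1A=dP\oplus K.
$$
Since $\H^0(A)=k$, the map $d\co P\to dP$ is an isomorphism. The summand $dP$ plays the part of the spanning tree.

\begin{definition}
The \emph{leading term} $\lambda(\omega)\in N^1A\hten\g_0$ of a Maurer-Cartan element is its component in $A^1\hten\g_0$ in the dg setting, and is $\log\tau_0$ in the simplicial setting. We say that $\omega$ is \emph{gauge-fixed} if $\lambda(\omega)\in K\hten\g_0$.
\end{definition}

\begin{lemma}\label{fix}
The gauge-fixed elements in any orbit of $\Gg_0(A,\g)$ form exactly one orbit of $\exp(\g_0^R)$.
\end{lemma}
\begin{proof}
Constants act through automorphisms of $\g$, so they preserve gauge-fixed elements. Write $\Gamma_r$ for $\Gamma_r\g_0$. In both settings, the formula for the action gives
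\begin{equation}\label{lead}
\lambda(e^{\xi}*\omega)\equiv\lambda(\omega)-d\xi\mod N^1A\hten\Gamma_{r+1},\qquad\text{for }\xi\in A^0\hten\Gamma_r.
\end{equation}
If the $dP$-component of $\lambda(\omega)$ lies in $dP\hten\Gamma_r$, then it is $d\xi$ for some $\xi\in P\hten\Gamma_r$, and the $dP$-component of $\lambda(e^{\xi}*\omega)$ lies in $dP\hten\Gamma_{r+1}$. The product of these successive corrections converges, so every orbit contains a gauge-fixed element.

Now assume that $\omega$ and $\gamma*\omega$ are both gauge-fixed, and write $\log\gamma=c+\xi$, with $c\in\g_0^R$ and $\xi\in P\hten\g_0$. If $\xi\in P\hten\Gamma_r$, then the Campbell-Baker-Hausdorff formula gives $e^{-c}\gamma=e^{\xi'}$ with $\xi'\equiv\xi$ modulo $A^0\hten\Gamma_{r+1}$. As $e^{\xi'}*\omega$ is gauge-fixed, (\ref{lead}) forces $d\xi\in dP\hten\Gamma_{r+1}$, so $\xi\in P\hten\Gamma_{r+1}$. By induction $\xi=0$, and $\gamma$ is constant.
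\end{proof}

\begin{proposition}\label{barG}
The functor sending $\g$ to the set of gauge-fixed elements of $\mc(A,\g)$ is represented by a free object $\bar G(A)$. If $\omega_A$ is the universal element, then
$$
f_{\omega_A}\co\CC(\bar G(A))\to A
$$
is a weak equivalence.
\end{proposition}
\begin{proof}
In the dg setting, take the free graded Lie algebra on $K^{\vee}$ in degree $0$ and $(A^{n+1})^{\vee}$ in each degree $n>0$. The Maurer-Cartan equation for the tautological element defines the differential on generators. This is Quillen's construction (\cite{Qui} Appendix B) for the subalgebra $k\oplus K\oplus A^{\ge2}$ of $A$.

In the simplicial setting, let $J^n:=\ker(\sigma^0\co A^{n+1}\to A^n)$ and $G_n:=\Lie((J^n)^{\vee})$, and let $\tau_n$ be the exponential of the tautological element of $J^n\hten G_n$. The right-hand sides of (\ref{e2}) and (\ref{e3}) are sent to $1$ by $\sigma^0$, so these equations define $\sigma_i$ and $\pd_i$ on generators. They are the formulae for Kan's loop group, and the simplicial identities follow from the cosimplicial identities in the same way. The resulting object $G$ represents $\mc(A,-)$. A map from $G$ gives a gauge-fixed element precisely when it kills the annihilator $K^{\perp}\subset(J^0)^{\vee}$ of $K$. We therefore let $\bar G(A)_n$ be the quotient of $G_n$ by the ideal generated by $\sigma_0^nK^{\perp}$. These ideals form a simplicial ideal. The quotient is free, because by (\ref{e2}) the degeneracies send generators to generators.

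In either setting, let $E\subset NA$ be the subcomplex $K\to N^2A\to N^3A\to\cdots$. The inclusion $k\oplus E\to NA$ is a quasi-isomorphism, its cokernel being $P\xrightarrow{\sim}dP$. For abelian $\fa$, the gauge-fixed elements of $\mc(A,\fa)$ are the maps of complexes $N\ell(\fa)\to E$. They are also the maps $\bar G(A)^{\ab}\to\fa$, or equivalently $N\ell(\fa)\to N\ell(\bar G(A))$. By (\ref{linear}), every complex in positive degrees has the form $N\ell(\fa)$. Yoneda's lemma thus shows that $f_{\omega_A}$ restricts to an isomorphism $N\ell(\bar G(A))\cong E$, and Proposition \ref{free} completes the proof.
\end{proof}

\begin{corollary}\label{classify}
There is a bijection
$$
\Orb(A,\g)\cong\Hom^{\out}(\bar G(A),\g),
$$
natural in $\g$. If $u$ classifies the orbit of $\omega$, then $f_{\omega}=f_{\omega_A}\circ\CC(u)$ in the homotopy category. In particular, $f_{\omega}$ is a weak equivalence if and only if $u$ is.
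\end{corollary}
\begin{proof}
The bijection comes from Lemma \ref{fix} and Proposition \ref{barG}. The formula is Lemma \ref{homotopic}, since $\omega$ and $u_*\omega_A$ lie in the same orbit. The last statement follows from Propositions \ref{barG} and \ref{reflects}.
\end{proof}

\subsection{The four equivalences}

\begin{theorem}\label{equiv}
All the functors in the square
$$
\xymatrix@C=10ex{
s\cM(R)^{\opp}\ar[r]^-{\CC}\ar[d]_N & \Ho(c\Alg(R)_0)\\
dg\cM(R)^{\opp}\ar[r]^-{\CC} & \Ho(DG\Alg(R)_0)\ar[u]_D
}
$$
are equivalences, and $\bar G$ is quasi-inverse to $\CC$ in each row. There are natural isomorphisms $\CC\cong D\CC N$ and $\bar G\cong N\bar GD$.
\end{theorem}
\begin{proof}
We treat the two rows together. The functor $\CC$ preserves weak equivalences by Lemma \ref{preserves}. An inner automorphism of $\g$ changes the universal element of $\mc(\CC(\g),\g)$ by a gauge transformation, so induces the identity in the homotopy category, by Lemma \ref{homotopic}. Hence $\CC$ descends to $s\cM(R)$ and $dg\cM(R)$.

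By Corollary \ref{classify} and Yoneda's lemma, $\bar G$ is a contravariant functor from algebras to the category of Lie algebras and outer morphisms. Explicitly, for $a\co A\to B$, the morphism $\bar G(a)$ classifies $a_*\omega_A$, so
$$
a\circ f_{\omega_A}=f_{\omega_B}\circ\CC(\bar G(a))
$$
in the homotopy category. If $a$ is a weak equivalence, then so is $\bar G(a)$, by the same corollary. Thus $\bar G$ descends to the homotopy category of algebras, and the maps $f_{\omega_A}$ give a natural isomorphism $\CC\bar G\cong\mathrm{id}$.

The universal element of $\mc(\CC(\g),\g)$ is classified by an outer morphism $\bar G\CC(\g)\to\g$, natural in $\g$. It is a weak equivalence by Corollary \ref{classify}, since the corresponding algebra map is the identity. So $\bar G\CC\cong\mathrm{id}$, and both rows are equivalences.

The functors $N$ and $D$ preserve weak equivalences, and $N$ preserves inner automorphisms, so the vertical arrows are defined. Proposition \ref{vanest} gives $\CC\cong D\CC N$. For a cochain algebra $A$, put $\g:=\bar G(DA)$, and let $\omega\in\mc(A,N\g)$ correspond to $\omega_{DA}$ under Proposition \ref{bijection}. That proposition identifies orbits, so the outer morphism $\bar G(A)\to N\bar G(DA)$ classifying $\omega$ is natural in $A$. The composite
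$$
\CC(\g)\xrightarrow{\phi}D\CC(N\g)\xrightarrow{Df_{\omega}}DA
$$
is the weak equivalence $f_{\omega_{DA}}$, so $f_{\omega}$ is a weak equivalence. Corollary \ref{classify} now gives $\bar G\cong N\bar GD$.

We have shown that $D\circ(\CC N)$ and $(N\bar G)\circ D$ are both equivalences. Therefore $D$ is an equivalence, and hence so is $N$.
\end{proof}

\begin{remark}\label{hull}
The functors named as inverses in \cite{Pri} agree with ours. Those for $N$ and $D$ are derived left adjoints, and an adjoint of an equivalence is a quasi-inverse. The object called $\bar G(A)$ there is a hull, defined up to weak equivalence. A hull is a cofibrant, and so free, object $L$ with an element $\omega\in\mc(A,L)$. The hull condition for abelian coefficients says that $f_{\omega}\co\ell(L)\to A$ is an isomorphism on cohomology in positive degrees. By Proposition \ref{free} and Corollary \ref{classify}, $L$ is then weakly equivalent to our $\bar G(A)$.
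\end{remark}

\section{Relative Malcev homotopy types}\label{spaces}

Let $X$ be a simplicial set, and let $\rho\co\pi_fX\to R(k)$ be essentially surjective on objects and Zariski-dense on morphisms. As in the definition of the Malcev completion, we replace $R$ by the equivalent groupoid with objects $X_0$ and morphisms $R(\rho v,\rho w)$. This does not change its representations, and makes $\rho$ the identity on objects. For a simplex $x$, write $x_i$ for its $i$th vertex and $x_{01}$ for its first edge.

\subsection{Loop groupoids and cochains}

\begin{definition}
The loop groupoid $G(X)$ of Dwyer and Kan (\cite{GJ} \S V.7) has objects $X_0$. In level $n$ it is generated by arrows $[x]\in G(X)_n(x_0,x_1)$, for $x\in X_{n+1}$, subject to $[\sigma_0y]=1$. Its operations are
$$
\sigma_i[x]=[\sigma_{i+1}x],\qquad\pd_i[x]=[\pd_{i+1}x]\quad(i>0),\qquad\pd_0[x]=[\pd_1x][\pd_0x]^{-1},
$$
and it maps to $R(k)$ by $[x]\mapsto\rho(x_{01})$.

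The Malcev completion $G(X,\rho)^{\mal}$ is the universal simplicial pro-algebraic groupoid $\cG$ which is levelwise a pro-unipotent extension of $R$, and is equipped with a map $G(X)\to\cG(k)$ over $R(k)$. Its homotopy groups are written $\varpi_n(X^{\rho,\mal}):=\pi_{n-1}G(X,\rho)^{\mal}$.
\end{definition}

\begin{definition}
The algebra of equivariant cochains is
$$
\CC^n(X,\bO(R)):=\prod_{x\in X_n}O(R(-,x_0)),
$$
the product being formed in the category of representations of $R$. The cosimplicial operators come from $X$, with $\pd^0$ twisted by $\rho(x_{01})$.
\end{definition}

For any pro-finite-dimensional $V$ we have $O(R(-,v))\hten V=V(v)$. Hence
\begin{equation}\label{twisted}
\CC^n(X,\bO(R))\hten V=\prod_{x\in X_n}V(x_0),\qquad(\pd^0f)(x)=\rho(x_{01})\cdot f(\pd_0x),
\end{equation}
which is the usual complex of cochains with local coefficients. Its $\H^0$ consists of the invariants of $\pi_fX$ in $V$, and these equal $V^R$ by Zariski density. Thus $\CC^{\bt}(X,\bO(R))\in c\Alg(R)_0$.

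\subsection{Identifying the completion}

The Levi decomposition (\cite{HM}) states that, in characteristic $0$, a pro-unipotent extension of a reductive pro-algebraic group has a section, and that any two sections are conjugate by a $k$-point of the kernel. The same holds for groupoids in which every non-empty scheme of morphisms has a $k$-point: choose a base object in each component and an arrow from it to every other object, and transport along these arrows. Applying this in level $0$ and using the degeneracies, we may write
$$
G(X,\rho)^{\mal}=R\ltimes\exp\fu,\qquad\fu\in s\hat\cN(R).
$$
The relative Malcev homotopy type of $X$ is the class of $\fu$ in $s\cM(R)$.

\begin{theorem}\label{malcev}
There is an isomorphism
$$
G(X,\rho)^{\mal}\cong R\ltimes\exp\bar G(\CC^{\bt}(X,\bO(R)))
$$
of simplicial pro-algebraic groupoids over $R$. The map from $G(X)$ to its completion induces a weak equivalence
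$$
O(\bar W\fu)\to\CC^{\bt}(X,\bO(R)),
$$
so the relative Malcev homotopy type corresponds to $\CC^{\bt}(X,\bO(R))$ under Theorem \ref{equiv}.
\end{theorem}
\begin{proof}
Write $A:=\CC^{\bt}(X,\bO(R))$. For $\fh\in s\hat\cN(R)$, consider the morphisms $G(X)\to(R\ltimes\exp\fh)(k)$ over $R(k)$, up to conjugation by $\prod_{v\in X_0}\exp\fh_0(v)$. We describe these in two ways, both natural in $\fh$.

Such a morphism has the form $[x]\mapsto\tau_n(x)\rho(x_{01})$, with $\tau_n(x)\in\exp\fh_n(x_0)$ for $x\in X_{n+1}$. By (\ref{twisted}), $\tau_n\in\exp(A^{n+1}\hten\fh_n)$. The relation $[\sigma_0y]=1$ becomes (\ref{e1}), and compatibility with the operators other than $\pd_0$ becomes (\ref{e2}). Compatibility with $\pd_0$ reads
$$
\pd_0\tau_n(x)=\tau_{n-1}(\pd_1x)\cdot\rho(x_{01})\,\tau_{n-1}(\pd_0x)^{-1}\rho(x_{01})^{-1},
$$
which is (\ref{e3}). The conjugating group is $\Gg_0(A,\fh)$, and conjugation is the gauge action. So the set of conjugacy classes is $\Orb(A,\fh)$.

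On the other hand, the universal property identifies these morphisms with maps $R\ltimes\exp\fu\to R\ltimes\exp\fh$ over $R$. By the conjugacy of sections, each is conjugate to one which restricts to the identity on $R$, that is, to one coming from a morphism $\fu\to\fh$. The conjugations preserving this property are those which centralise $R$, and they form the group $\exp(\fh_0^R)$. Combining this with Corollary \ref{classify} gives
$$
\Hom^{\out}(\fu,\fh)\cong\Orb(A,\fh)\cong\Hom^{\out}(\bar G(A),\fh).
$$

By Yoneda's lemma, there are morphisms between $\bar G(A)$ and $\fu$, in both directions, whose composites are inner automorphisms. They are therefore isomorphisms. The one from $\bar G(A)$ to $\fu$ classifies the element $\tau\in\mc(A,\fu)$ given by $G(X)\to G(X,\rho)^{\mal}(k)$, so $f_{\tau}$ is a weak equivalence, by Corollary \ref{classify}.
\end{proof}

\begin{corollary}\label{groups}
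If $B$ is a cochain algebra with $DB$ weakly equivalent to $\CC^{\bt}(X,\bO(R))$, then $N\fu\cong\bar G(B)$ in $dg\cM(R)$. In particular,
$$
\varpi_n(X^{\rho,\mal})\cong\H_{n-1}\bar G(B)\qquad(n\ge2).
$$
\end{corollary}
\begin{proof}
Theorems \ref{malcev} and \ref{equiv} give $N\fu\cong N\bar G(DB)\cong\bar G(B)$. The exponential identifies the homotopy groups of $\exp\fu$ with those of $\fu$.
\end{proof}

\begin{remark}
For a manifold and $k=\mathbb{R}$, de Rham's theorem allows $B$ to be the algebra of differential forms with coefficients in $\bO(R)$. For a formal space, $B$ can be the cohomology ring. When $R=1$, Theorems \ref{equiv} and \ref{malcev} say that the Chevalley-Eilenberg algebra of $N\fu$ models the cochains of $X$, which is the form of the Baues-Lemaire conjecture in \cite{Pri} Remark 4.42. When $R$ is the reductive completion of the fundamental group, \cite{KPT} describes the schematic homotopy type as the quotient of $\Spec\CC^{\bt}(X,\bO(R))$ by $R$. Together with Theorem \ref{malcev}, this is what identifies schematic and pro-algebraic homotopy types in \cite{Pri} Corollary 3.57.
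\end{remark}

\end{document}
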